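# Geometric Limits of Microscopic Heat Engines at Any Driving Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power of a slowly driven heat engine is bounded in terms of the quasi-static work and the thermodynamic length of its control path. We prove that, for Lindblad dynamics with detailed balance, the same two quantities constrain all protocols, including fast and discontinuous ones, provided that the Gibbs state determines the controls. The resulting trade-off relation is non-perturbative, its constants are explicit, and its leading coefficient is optimal. We determine the maximum power on a given path to second order in the efficiency deficit, and its exact slope for entire control regions. For scale-invariant media the slow-driving bound fails at leading order, and we find the constant that replaces it. In a single-qubit engine with a fixed control path, arbitrarily weak coherence therefore lowers the attainable power near ideal efficiency by a finite factor.

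---

The power of a heat engine has to vanish as its operation becomes reversible. How quickly it does so depends on the working medium and on the available controls. A colloid, a trapped ion or a superconducting circuit offers only a few controls, but these can often be switched faster than the medium relaxes. Can such fast operations deliver power that slow cycles cannot reach?

Slow cycles are described by thermodynamic geometry [1–3]. Within this framework, Brandner and Saito [4] showed that power $P$ and normalized efficiency $\eta\le1$ obey

$$P\le(1-\eta)(\mathcal W/\mathcal L)^2 \tag{1}$$

in adiabatic response, where $\mathcal W$ is the quasi-static work and $\mathcal L$ the thermodynamic length of the control path. They also showed that coherence increases $\mathcal L$, and left open whether their description extends beyond slow driving. Later work covered fluctuations [5,6] and two-bath machines [7], and identified the optimization of the path as an isoperimetric problem [8,9].

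These results expand a given protocol in the inverse cycle time. They do not constrain arbitrary jumps or rapid oscillations, although fast cycles are optimal in some settings [10,11]. Trade-off relations for arbitrary speed do exist [12,13], including geometric ones by Van Vu and Saito [14]. However, they involve the activity or the length of the actual non-equilibrium trajectory, and they do not reduce to (1) for slow driving.

Here we derive a relation that holds at any speed, requires no knowledge of the trajectory, and has the sharp constant of (1). We consider a finite-dimensional medium with controls $\Lambda=(T,\lambda)$, where $T>0$ is the bath temperature and $\lambda$ enters the Hamiltonian $H$. With $\hbar=k_B=1$, its state obeys $\dot\rho=\mathsf L\rho\equiv-i[H,\rho]+\mathsf D\rho$, where

$$\mathsf D\rho=\sum_j e^{-\omega_j/2T}\Big(V_j\rho V_j^\dagger-\tfrac12\{V_j^\dagger V_j,\rho\}\Big),\qquad [H,V_j]=\omega_jV_j . \tag{2}$$

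The family $\{V_j\}$ is irreducible and closed under taking adjoints, and $H$ and $\mathsf D$ depend smoothly on $\Lambda$. This is the Lindblad setting of Ref. [4]. It includes classical jump processes with detailed balance.

A *cycle* is any measurable $\tau$-periodic protocol with values in a compact control set $\mathcal C$, together with a periodic solution $\rho_t$. Its work, thermal input and dissipated availability are

$$W=\int_0^\tau\! dt\,\mathrm{Tr}[H\dot\rho],\qquad U=\int_0^\tau\! dt\,T\dot S,\qquad A=U-W=\int_0^\tau\! dt\,T\sigma. \tag{3}$$

Here $S$ is the von Neumann entropy, $\varrho\propto e^{-H/T}$ is the instantaneous Gibbs state, and $\sigma=-\mathrm{Tr}[(\ln\rho-\ln\varrho)\mathsf L\rho]$ is the entropy production rate. For smooth protocols these definitions agree with those of Ref. [4] after integration by parts. We set $P=W/\tau$ and, for $W>0$, $\eta=W/U$. We write $P_{\max}(\eta)$ for the supremum of $P$ over all cycles in $\mathcal C$ with efficiency at least $\eta$, or zero if there are none.

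Let $x=\rho-\varrho$, and let $\mathsf Jx=\partial_\epsilon\ln(\varrho+\epsilon x)|_{\epsilon=0}$. The dissipation rate has the expansion

$$T\sigma=\|x\|^2+\mathcal B(x)+O(x^4),\qquad \langle x,y\rangle\equiv-T\,\mathrm{Tr}[(\mathsf Jx)\mathsf Dy]. \tag{4}$$

The form $\langle\cdot,\cdot\rangle$ is a $\Lambda$-dependent scalar product on traceless Hermitian operators, $\|\cdot\|$ is its norm, and $\mathcal B$ is cubic. The geometric quantities in (1) are

$$\mathcal W=\oint\mathrm{Tr}[H\,d\varrho],\qquad \mathcal L=\oint ds,\qquad ds=\|\mathsf L^{-1}d\varrho\|. \tag{5}$$

Two inequalities, proved in Sec. I of the Supplemental Material, replace (4) arbitrarily far from equilibrium:

$$\Delta\|x\|_1^2\le\sigma,\qquad \|x\|\le\sqrt{T\sigma}+\frac{T\sigma}{4p\sqrt{T\Delta}}. \tag{6}$$

Here $\Delta$ is the spectral gap of $\mathsf D$ and $p$ is the smallest eigenvalue of $\varrho$. The trace and Hilbert–Schmidt norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

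We now exploit a gauge freedom. Adding the time derivative of a state function $\Phi(\rho)$ to the heat flux leaves $W$ unchanged. This is the verification argument of optimal control, which underlies Hamilton–Jacobi methods in stochastic thermodynamics [15,16]. Suppose that $\nabla\Phi$ has Lipschitz constant $M$ in the Hilbert–Schmidt norm, and let $\ell$ be the corresponding operator norm of $\mathsf L$. With $\|Y\|^*\equiv\max_{\|x\|=1}\mathrm{Tr}[Y\mathsf Lx]$, define

$$K_\Phi=\max_{\mathcal C}\|H+\nabla\Phi(\varrho)\|^*,\qquad \kappa_\Phi=\max_{\mathcal C}\left[\frac{K_\Phi}{4p\sqrt{T\Delta}}+\frac{M\ell}{2T\Delta}\right]. \tag{7}$$

Since $\mathsf L\rho=\mathsf Lx$ and $\|x\|_2^2\le\|x\|_1^2/2$ for traceless $x$, the inequalities (6) give

$$\mathrm{Tr}[(H+\nabla\Phi(\rho))\mathsf L\rho]\le K_\Phi\|x\|+M\ell\|x\|_2^2\le K_\Phi\sqrt{T\sigma}+\kappa_\Phi T\sigma. \tag{8}$$

Integrating over a period and applying the Cauchy–Schwarz inequality, we find

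$$W\le K_\Phi\sqrt{A\tau}+\kappa_\Phi A \tag{9}$$

for every cycle and every gauge. No derivative of the protocol has entered.

It remains to find the best gauge. We call $\mathcal C$ *resolved* if the map $\Lambda\mapsto\varrho$ is injective on $\mathcal C$ and has an injective derivative. For example, this holds for $H=H_0+\lambda H_1$ whenever $\mathbb 1$, $H_0$ and $H_1$ are linearly independent, since $\ln\varrho$ then fixes $1/T$ and $\lambda/T$.

Let $\mathcal C$ first be a resolved smooth closed curve $\gamma$, oriented so that $\mathcal W\ge0$. Primes denote derivatives with respect to the arc length $s$. Thus $\delta\equiv\mathsf L^{-1}\varrho'$, the lag of the state per unit driving speed, has norm $1$. We define a traceless observable $X$ and a function $\chi$ along $\gamma$ by

$$\mathrm{Tr}[(H+X)\mathsf Lx]=K\langle\delta,x\rangle\quad\text{for all traceless }x,\qquad \chi'=\mathrm{Tr}[X\varrho']. \tag{10}$$

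Then $\|H+X\|^*=K$. Inserting $x=\delta$ gives $\chi'=K-\mathrm{Tr}[H\varrho']$. Hence $\chi$ is single valued precisely for $K=\mathcal W/\mathcal L$, the value we use from now on.

We need a gauge with $\Phi(\varrho)=\chi$ and $\nabla\Phi(\varrho)=X$ on $\gamma$. By Le Gruyer's extension theorem [17], such data on any subset of a Euclidean space extend to a global function whose gradient has Lipschitz constant

$$M=\sup\big(|\alpha|+\sqrt{\alpha^2+\beta^2}\big), \tag{11}$$

whenever this supremum over pairs of distinct points is finite. Here

$$\alpha=\frac{2(\chi_1-\chi_2)+\mathrm{Tr}[(X_1+X_2)(\varrho_2-\varrho_1)]}{\|\varrho_2-\varrho_1\|_2^2},\qquad \beta=\frac{\|X_2-X_1\|_2}{\|\varrho_2-\varrho_1\|_2}.$$

The numerator of $\alpha$ equals $\int_1^2\mathrm{Tr}[(X_1+X_2-2X)\,d\varrho]$ and is therefore at most quadratic in the distance along $\gamma$. On a resolved curve, $\|\varrho_2-\varrho_1\|_2$ is bounded below by a multiple of that distance, so $M$ is finite.

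Inserting this gauge into (9) yields our first main result. Every cycle with values on $\gamma$ obeys $W\le(\mathcal W/\mathcal L)\sqrt{A\tau}+\kappa A$, and therefore

$$P\le\Big(\frac{\mathcal W}{\mathcal L}\Big)^2\frac{\eta(1-\eta)}{[\eta-\kappa(1-\eta)]^2}\qquad\text{for }\eta>\frac{\kappa}{1+\kappa}. \tag{12}$$

The constant $\kappa$ is given by (7) and (11) and depends only on the generators and Gibbs states along $\gamma$. The protocol may have any period, and it may jump, reverse or skip parts of the path. For $\eta\to1$, the bound (12) reduces to (1). If $\mathcal W=0$, no protocol on $\gamma$ can exceed the efficiency $\kappa/(1+\kappa)$.

Refining the gauge determines the first correction exactly. For $\mathcal W>0$, we prove in Sec. II of the Supplemental Material our second main result,

$$P_{\max}(\eta)=\Big(\frac{\mathcal W}{\mathcal L}\Big)^2(1-\eta)\Big[1+(1+2\kappa_*)(1-\eta)+O\big((1-\eta)^2\big)\Big], \tag{13}$$

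where

$$\kappa_*=\frac1{\mathcal L}\oint ds\;h,\qquad h=\mathrm{Tr}[X'\delta]-\frac{\mathcal W}{2\mathcal L}\,\mathcal B(\delta), \tag{14}$$

is a further geometric invariant of the path. Both terms of (13) are attained at constant thermodynamic speed. The parameterization proposed in Ref. [4] is thus optimal among *all* protocols, through one order beyond adiabatic response. For ellipses that are narrow in the $\lambda$ direction, $\kappa_*$ tends to zero and $P_{\max}$ exceeds the right side of (1). A correction to (1) is therefore unavoidable.

The restriction to a curve can also be lifted. Let $\mathcal C$ be a resolved, compact, convex region with nonempty interior, in any number of controls. Our third main result is

$$\lim_{\eta\to1}\frac{P_{\max}(\eta)}{1-\eta}=K_{\mathcal C}^2,\qquad K_{\mathcal C}\equiv\sup_{\gamma\subset\mathcal C}\frac{\mathcal W}{\mathcal L}, \tag{15}$$

with $P_{\max}\le K_{\mathcal C}^2(1-\eta)+O\big((1-\eta)^{3/2}\big)$. The supremum runs over piecewise smooth closed curves. The isoperimetric ratio, known to be optimal among slow cycles [8,9], is hence the exact slope of the full Pareto front.

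We turn to the role of coherence on a resolved curve with $\mathcal W>0$ along which $H$ is non-degenerate. Keeping only the diagonal or the off-diagonal part of $d\varrho$ in the energy basis defines lengths $\mathcal L_d$ and $\mathcal L_c$, which obey $\mathcal L^2\ge\mathcal L_d^2+\mathcal L_c^2$ [4]. Thus (12) implies

$$P\le\frac{\mathcal W^2}{\mathcal L_d^2+\mathcal L_c^2}\;\frac{\eta(1-\eta)}{[\eta-\kappa(1-\eta)]^2} \tag{16}$$

at any speed, in the same range of $\eta$. The classical jump process with the same energies and rates has work $\mathcal W$ and length $\mathcal L_d$, and it attains the slope $(\mathcal W/\mathcal L_d)^2$ when driven slowly. For $\mathcal L_c>0$ there is consequently a threshold efficiency below $1$ above which this classical engine outperforms every coherent cycle on $\gamma$, however fast.

The requirement that $\mathcal C$ be resolved cannot be dropped. Consider a scale-invariant medium with an Ohmic bath,

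$$H=\lambda H_0,\qquad \mathsf D=T\,\mathsf D_b,\qquad b\equiv\lambda/T,$$

where $H_0$ is not a multiple of $\mathbb 1$. Its Gibbs state depends only on $b$. Let $\mathcal C$ be an ellipse in the quadrant $T,\lambda>0$, with or without its interior, and let $w_b$ be its extent in $\lambda$ at fixed $b$. The gauge bound (9) is again sharp, but now gives

$$\lim_{\eta\to1}\frac{P_{\max}(\eta)}{1-\eta}=\max_b\frac{w_b^2\,\Theta_b}{4},\qquad \Theta_b\equiv-\mathrm{Tr}[H_0\mathsf D_b(\varrho H_0)]. \tag{17}$$

This slope is strictly larger than the value $(\mathcal W/\mathcal L)^2$ of the ellipse. If the energy relaxes with more than one rate, it also exceeds the value of every other loop in $\mathcal C$. It is approached by fast Otto cycles of the type studied in Refs. [10,11]; see Refs. [18,19] for related findings on small cycles and frozen modes. There is no conflict with Ref. [4], which assumes slow driving throughout the cycle.

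Both situations occur in the single-qubit engine of Ref. [4]. In units of its energy scale,

$$H=-\tfrac12\big(\varepsilon\sigma_x+\sqrt{\lambda^2-\varepsilon^2}\,\sigma_z\big),$$

the decay and excitation rates are $2\Gamma\lambda/(1-e^{-b})$ and $2\Gamma\lambda/(e^b-1)$, and the controls are confined to the circle of radius $1/2$ around $(3/2,3/2)$. The work $\mathcal W$ and the length $\mathcal L_d$ do not depend on the coherence parameter $\varepsilon$. For $\varepsilon=0$ the medium is scale invariant, and (17) gives

$$\lim_{\eta\to1}\frac{P_{\max}(\eta)}{1-\eta}=\max_{b>0}\frac{\Gamma\,b^3(9b-4b^2-4)}{2(1+b^2)^2\sinh b}>\Big(\frac{\mathcal W}{\mathcal L_d}\Big)^2. \tag{18}$$

For $0<\varepsilon<1$, the length and direction of the equilibrium Bloch vector fix $b$ and $\lambda$. The circle is then resolved, and the slope equals $(\mathcal W/\mathcal L)^2\le(\mathcal W/\mathcal L_d)^2$. The optimal slope thus drops discontinuously when coherence is switched on, by a factor that tends to $16/\pi^2\approx1.62$ for small circles. The reason is that an arbitrarily small rotation of the eigenbasis removes the reversible jumps between the hot and cold sides of the path.

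Our results concern the model (2), whereas the slow-driving relation (1) applies to more general dynamics. The microscopic derivation of (2) limits the driving speed relative to the bath correlation time and the Bohr frequencies, but not relative to the relaxation of the medium. We have not optimized $\kappa$, which can be large for small gaps or low temperatures, and we have not determined the Pareto front far from $\eta=1$. Close to ideal efficiency, however, fast driving offers no leading-order advantage on the resolved control sets considered here.

---

# Supplemental Material

Throughout, $C$ denotes positive constants that depend on the model and the control set but not on the cycle. We write $a=A/\tau$ and $z=A/W=(1-\eta)/\eta$, so that $a=zP$.

## I. Lindblad Dynamics Far from Equilibrium

This section establishes Eqs. (4)–(6).

### A. Framework

A periodic solution exists by Brouwer's theorem, and it is positive definite. Indeed, if $\rho_t\psi=0$, then $\langle\psi|\rho_{t'}|\psi\rangle$ has a minimum at $t'=t$. Wherever the master equation holds, the vanishing of its derivative forces $\rho_tV_j^\dagger\psi=0$ for all $j$. By irreducibility, $\ker\rho_t$ is thus trivial for almost all $t$. Since Lindblad evolution cannot lower the rank, it is trivial for all $t$.

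Set $c_j=e^{-\omega_j/2T}$, so that $\varrho^uV_j=c_j^{2u}V_j\varrho^u$. Pairing each $V_j$ with its adjoint in (2) gives, for Hermitian $Z$ and $y$,

$$\mathrm{Tr}[Z\mathsf Dy]=\tfrac12\sum_j\mathrm{Tr}\big[[Z,V_j]^\dagger(c_jV_jy-c_j^{-1}yV_j)\big]. \tag{S1}$$

Following Carlen and Maas [20], we introduce the positive semidefinite form

$$Q_\rho(Z,Z')=\tfrac12\,\mathrm{Re}\sum_j\int_0^1\!du\;c_j^{1-2u}\,\mathrm{Tr}\big[[Z,V_j]^\dagger\rho^u[Z',V_j]\rho^{1-u}\big].$$

Let $p_n$ be the eigenvalues of $\rho$. Put $f_+=c_jp_n$, $f_-=p_m/c_j$ and $N=\ln\rho-\ln\varrho$. In the eigenbasis of $\rho$ we have $[N,V_j]_{mn}=-(V_j)_{mn}\ln(f_+/f_-)$, and the integral over $u$ gives the weight $(f_+-f_-)/\ln(f_+/f_-)$. Comparison with (S1) yields

$$\mathrm{Tr}[Z\mathsf D\rho]=-Q_\rho(Z,N),\qquad \sigma=Q_\rho(N,N)=\tfrac12\sum_{jmn}|(V_j)_{mn}|^2(f_+-f_-)\ln\frac{f_+}{f_-}. \tag{S2}$$

Linearizing at $\rho=\varrho$ gives $\mathrm{Tr}[Z\mathsf Dx]=-Q_\varrho(Z,\mathsf Jx)$, and hence

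$$\langle x,y\rangle=TQ_\varrho(\mathsf Jx,\mathsf Jy).$$

By irreducibility, $Q_\varrho(Z,Z)=0$ only for $Z\propto\mathbb 1$. Since $\mathsf Jx\propto\mathbb 1$ means $x\propto\varrho$, the form is positive definite on traceless operators.

Expanding the logarithm in $\sigma$ with $R_u=(\varrho+u)^{-1}$ gives (4), where

$$\mathsf Jx=\int_0^\infty\!du\,R_uxR_u,\qquad \mathcal B(x)=T\int_0^\infty\!du\,\mathrm{Tr}[(\mathsf Lx)R_uxR_uxR_u].$$

In the energy basis, $\mathsf J$ multiplies $x_{mn}$ by a factor symmetric in $m$ and $n$. Hence $\mathrm{Tr}[(\mathsf Jx)[H,x]]=0$, and

$$T\,\mathrm{Tr}[(\mathsf Jx)\mathsf Lx]=-\|x\|^2. \tag{S3}$$

In particular, $\mathsf L$ is invertible on traceless operators.

The metric of Ref. [4] assigns to a velocity $\dot\Lambda$ the squared length $-\dot\Lambda^\mu\mathrm{Tr}[F^\mu x]$. Here $x=\mathsf L^{-1}\dot\varrho$, and the force operators satisfy $\dot\Lambda^\mu F^\mu=T\mathsf J\dot\varrho$ up to a multiple of $\mathbb 1$. By (S3) this squared length is $\|x\|^2$, in agreement with (5).

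### B. Lower Bounds on Dissipation

*1 – Trace distance.* We use the regularity argument of Ref. [21]. Apply $(f_+-f_-)\ln(f_+/f_-)\ge4(\sqrt{f_+}-\sqrt{f_-})^2$ in (S2), and put $Z=\varrho^{-1/4}\rho^{1/2}\varrho^{-1/4}$. Then

$$\sigma\ge2\sum_j\big\|c_j^{1/2}V_j\rho^{1/2}-c_j^{-1/2}\rho^{1/2}V_j\big\|_2^2=2\sum_j\big\|\varrho^{1/4}[Z,V_j]\varrho^{1/4}\big\|_2^2 .$$

By (S1), the right side equals $-4\,\mathrm{Tr}[Z\mathsf D(\varrho^{1/2}Z\varrho^{1/2})]$. The same identity shows that $-\mathsf D$ is self-adjoint and non-negative with respect to $\mathrm{Tr}[x\varrho^{-1/2}y\varrho^{-1/2}]$, with kernel spanned by $\varrho$. Therefore

$$\sigma\ge4\Delta\big(1-\mathrm{Tr}[\rho^{1/2}\varrho^{1/2}]^2\big)\ge\Delta\|x\|_1^2 .$$

The last step uses $\mathrm{Tr}[\rho^{1/2}\varrho^{1/2}]\le F\equiv\|\rho^{1/2}\varrho^{1/2}\|_1$ and $\|x\|_1^2\le4(1-F^2)$ [22].

*2 – Dissipation norm.* We use an operator-order comparison of the kind employed in Ref. [23]. Since $x$ is traceless, $\rho\le(1+r)\varrho$ with $r=\|x\|_1/2p$. Operator monotonicity of the powers $0\le u\le1$ then gives $Q_\rho(Z,Z)\le(1+r)Q_\varrho(Z,Z)$. Using (S2) and the Cauchy–Schwarz inequality, we find

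$$\|x\|^2=TQ_\rho(\mathsf Jx,N)\le T\sqrt{\sigma\,Q_\rho(\mathsf Jx,\mathsf Jx)}\le\sqrt{(1+r)T\sigma}\;\|x\|.$$

Thus $\|x\|\le(1+r/2)\sqrt{T\sigma}$. Inserting $r\le\sqrt{\sigma/\Delta}/2p$ completes the proof of (6).

## II. Maximum Power on Resolved Control Sets

We first compute the performance of slow cycles and then show that no other cycle does better.

### A. Slow Cycles

Consider a protocol $\Lambda(s)$ with $s=vt$, where $\Lambda(s)$ is smooth and periodic but $s$ need not be the arc length. As in adiabatic perturbation theory [24], write

$$\rho=\varrho+v\delta+v^2y+e,\qquad \delta=\mathsf L^{-1}\varrho',\qquad y=\mathsf L^{-1}\delta'.$$

The remainder obeys $\dot e=\mathsf Le-v^3y'$. By (S3) and compactness, $n\equiv\mathrm{Tr}[e\mathsf Je]$ satisfies $\dot n\le-n/C+Cv^3\sqrt n$ for small $v$. Evaluating this inequality at the maximum of the periodic function $n$ shows that $e=O(v^3)$ uniformly. With bars denoting averages over $s$, it follows that

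$$\begin{aligned}P&=v\,\overline{\mathrm{Tr}[H\varrho']}+v^2\,\overline{\mathrm{Tr}[H\delta']}+O(v^3),\\ a&=v^2\,\overline{\|\delta\|^2}+v^3\,\overline{2\langle\delta,y\rangle+\mathcal B(\delta)}+O(v^4).\end{aligned} \tag{S4}$$

Hence $z\to0$ and $P/z\to\overline{\mathrm{Tr}[H\varrho']}^{\,2}\big/\,\overline{\|\delta\|^2}$ as $v\to0$. Parameterizations of nearly constant thermodynamic speed bring this limit arbitrarily close to $(\mathcal W/\mathcal L)^2$. For a piecewise smooth loop in a convex region, we first smooth the parameterization by convolution. Every loop with $\mathcal W>0$ therefore gives

$$\liminf_{\eta\to1}\frac{P_{\max}(\eta)}{1-\eta}\ge\Big(\frac{\mathcal W}{\mathcal L}\Big)^2. \tag{S5}$$

This bound does not require the loop to be resolved. It therefore applies to the classical engine introduced below (16). That engine has length $\mathcal L_d$ because $\mathsf L$ acts on diagonal operators as the classical rate matrix.

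### B. Second-Order Coefficient

Cubic corrections to the thermodynamic metric were studied for isothermal processes in Ref. [25]. Here we need them uniformly over all protocols. Let $s$ be the arc length on a resolved curve with $K=\mathcal W/\mathcal L>0$.

*1 – Attainability.* Equation (10) gives $\mathrm{Tr}[H\delta']=K\langle\delta,y\rangle-\mathrm{Tr}[X\delta']$. We insert this identity into (S4), integrate by parts, and eliminate $v$. The terms containing $y$ cancel, and the constant-speed protocol obeys

$$P=K\sqrt a+\kappa_*a+O(a^{3/2}). \tag{S6}$$

*2 – Optimality.* Near the embedded curve of Gibbs states, let $\pi(\rho)$ be the arc length of the nearest point in the Hilbert–Schmidt norm. Define

$$\Phi(\rho)=\chi_{\pi}+\mathrm{Tr}[X_{\pi}(\rho-\varrho_{\pi})],\qquad \Phi_1(\rho)=\int_0^{\pi}\!ds\,(\kappa_*-h),$$

and multiply both functions by a smooth cutoff equal to $1$ near the curve. They are smooth and single valued. The relation $\chi'=\mathrm{Tr}[X\varrho']$ implies $\nabla\Phi(\varrho)=X$. For a small parameter $v>0$, we claim that

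$$G\equiv\mathrm{Tr}\big[(H+\nabla\Phi(\rho)+v\nabla\Phi_1(\rho))\mathsf L\rho\big]-\frac{K}{2v}T\sigma\le\frac{Kv}2+\kappa_*v^2+Cv^3 \tag{S7}$$

for all $\Lambda\in\gamma$ and all positive definite states.

Applying (8) to $\Phi+v\Phi_1$ gives $G\le C\sqrt{T\sigma}+(C-K/2v)T\sigma$. For small $v$ the right side of (S7) is positive, so the claim holds unless $\sigma\le Cv^2$. In the remaining case, (6) gives $x=v\xi$ with $\xi$ uniformly bounded. A Taylor expansion using (4) and (10) then yields

$$G=\frac{Kv}{2}\big(1-\|\xi-\delta\|^2\big)+v^2\mathcal N(\xi)+O(v^3),$$

$$\mathcal N(\xi)=\nabla^2\Phi(\xi,\mathsf L\xi)+\mathrm{Tr}[\nabla\Phi_1\,\mathsf L\xi]-\tfrac K2\mathcal B(\xi),$$

where all derivatives are taken at $\varrho$.

Because $\mathsf L\delta=\varrho'$, we have $\nabla^2\Phi(\delta,\mathsf L\delta)=\mathrm{Tr}[X'\delta]$ and $\mathrm{Tr}[\nabla\Phi_1\mathsf L\delta]=\kappa_*-h$. Hence $\mathcal N(\delta)=\kappa_*$, and $\mathcal N(\xi)\le\kappa_*+C\|\xi-\delta\|$. Maximizing over $\|\xi-\delta\|$ adds only a term of order $v^3$, which proves (S7).

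Averaging (S7) over an arbitrary cycle with small $a>0$ and choosing $v=\sqrt a$ gives

$$P\le K\sqrt a+\kappa_*a+Ca^{3/2}. \tag{S8}$$

By (12), every cycle with small $z$ has $P\le Cz$ and thus $a\le Cz^2$. Dividing (S8) by $P$ then yields

$$P\le\frac{K^2z}{(1-\kappa_*z-Cz^2)^2}.$$

This bound increases with $z$ for small $z$, so it also covers all cycles of higher efficiency. By (S6), constant-speed cycles, whose efficiency depends continuously on their speed, attain it up to terms of order $z^3$. Thus $P_{\max}=K^2z[1+2\kappa_*z+O(z^2)]$, which is (13).

*3 – Narrow ellipses.* Take the path $(T_0+r\cos\varphi,\ \lambda_0\pm\epsilon\sin\varphi)$ in a resolved region where the equilibrium entropy satisfies $\partial_\lambda S\ne0$. Choose the sign so that $\mathcal W>0$. Integration by parts in (14) gives

$$\kappa_*\mathcal L=-\oint\mathrm{Tr}[\delta\,dH]-\oint\mathrm{Tr}[(H+X)\,d\delta]-\frac K2\oint ds\,\mathcal B(\delta).$$

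As $\epsilon\to0$, the length $\mathcal L$ has a positive limit. The constant $K$, the traceless part of $H+X$ and the total variation of $H$ are all $O(\epsilon)$. The lag $\delta$ depends smoothly on position and tangent direction, and the tangent of an ellipse turns by $2\pi$. Hence $\delta$ and its total variation stay bounded, and $\kappa_*=O(\epsilon)$.

### C. Control Regions

The lower bound in (15) is (S5). For the upper bound, let $\theta=\mathrm{Tr}[H\,d\varrho]$ and let $g$ be the metric (5), which is positive definite on a resolved region.

*1 – Extension.* Given a smooth function $\chi$ on $\mathcal C$, let $\xi=g^{-1}(\theta+d\chi)$ and $\delta=\mathsf L^{-1}\partial_\xi\varrho$. Define $X$ by $\mathrm{Tr}[(H+X)\mathsf Lx]=\langle\delta,x\rangle$. Then $\|H+X\|^*=|\theta+d\chi|_g$, and inserting $x=\mathsf L^{-1}d\varrho$ shows that $\mathrm{Tr}[X\,d\varrho]=d\chi$.

The Lipschitz constant of $X$ is at most $C(1+\|\chi\|_{C^2})$. The argument below (11), applied along straight segments in $\mathcal C$, therefore provides a gauge with

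$$K_\Phi=\max_{\mathcal C}|\theta+d\chi|_g,\qquad \kappa_\Phi\le C(1+\|\chi\|_{C^2}). \tag{S9}$$

*2 – Duality.* We choose $\chi$ by the action-potential construction known from Mañé's critical value [26]. Fix a base point in $\mathcal C$ and set

$$\chi_0(\Lambda)=\inf\Big[K_{\mathcal C}\!\int ds-\int\theta\Big],$$

where the infimum runs over piecewise smooth paths in $\mathcal C$ from the base point to $\Lambda$. It is finite, since the bracket is non-negative on closed paths. Appending short segments shows that $\chi_0$ is Lipschitz and that $|\theta+d\chi_0|_g\le K_{\mathcal C}$ almost everywhere.

Let $\varphi$ be a smooth probability density supported in the interior of $\mathcal C$. For small $r>0$, define

$$\chi_r(\Lambda)=\int d\Lambda'\,\varphi(\Lambda')\,\chi_0\big((1-r)\Lambda+r\Lambda'\big).$$

This function is smooth, with $|\theta+d\chi_r|_g\le K_{\mathcal C}+Cr$ and $\|\chi_r\|_{C^2}\le C/r$. Equations (9) and (S9) give

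$$P\le\frac{(K_{\mathcal C}+Cr)^2\,z}{(1-Cz/r)^2}\qquad\text{for } Cz<r.$$

Choosing $r=\sqrt z$ proves (15) and the stated remainder.

## III. Scale-Invariant Media

We prove (17), compare it with slow driving, and evaluate it for the qubit.

### A. Exact Slope

*1 – Upper bound.* The energy $E_b=\mathrm{Tr}[H_0\varrho]$ decreases strictly with $b$, since $\partial_b\varrho=-\varrho(H_0-E_b)$. Let $\bar\lambda_b$ be the midpoint of the chord of the ellipse at fixed $b$, which is a smooth function of $b$.

Choose $\Phi(\rho)=\phi(\mathrm{Tr}[H_0\rho])$ with a smooth function $\phi$ satisfying $\phi'(E_b)=-\bar\lambda_b$. Up to a multiple of $\mathbb 1$, we then have $H+\nabla\Phi(\varrho)=(\lambda-\bar\lambda_b)H_0$. From $\mathrm{Tr}[H_0\mathsf Lx]=-Q_\varrho(H_0,\mathsf Jx)$ we obtain

$$(\|H_0\|^*)^2=Q_\varrho(H_0,H_0)/T=\Theta_b,$$

with the maximum attained only for $x\propto\partial_b\varrho$. Hence $K_\Phi^2=\max_bw_b^2\Theta_b/4$, and (9) gives the upper bound in (17).

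*2 – Attainability.* Take $b$ at this maximum, which lies inside the range of $b$ on $\mathcal C$. Let $\Lambda_1$ be the hot end of the chord at $b$, and $\Lambda_2$ the cold end of the chord at $b+\epsilon$, with small $\epsilon>0$. The protocol spends half of each period at each point.

Periodicity implies $(\mathsf L_1+\mathsf L_2)\rho_t=O(\tau)$. By (S3) and continuity, $\mathsf L_1+\mathsf L_2$ is invertible on traceless operators for small $\epsilon$. For $\tau\to0$ the state thus tends to the unique stationary state of this generator. Its deviations $x_1$ and $x_2$ from the two Gibbs states obey

$$T_1x_1=\zeta\,\partial_b\varrho+O(\epsilon^2),\qquad T_2x_2=-\zeta\,\partial_b\varrho+O(\epsilon^2),\qquad \zeta=\frac{\epsilon\,T_1T_2}{T_1+T_2}.$$

Using $\mathrm{Tr}[H_0\mathsf D_b\partial_b\varrho]=\Theta_b$ and $\|\partial_b\varrho\|^2=T^2\Theta_b$, we find

$$P=\tfrac12w_b\Theta_b\zeta+O(\epsilon^2),\qquad a=\Theta_b\zeta^2+O(\epsilon^3).$$

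As $\epsilon\to0$, we have $z\to0$ and $P/z=P^2/a\to w_b^2\Theta_b/4$. This proves (17).

*3 – Comparison with slow driving.* The line element is $ds=\sqrt{g_b}\,|db|$, where $g_b=\|\mathsf L^{-1}\partial_b\varrho\|^2$ depends only on $b$. By the definition of $\|H_0\|^*$,

$$k_b\equiv\frac{w_b|\partial_bE_b|}{2\sqrt{g_b}}\le\frac{w_b\sqrt{\Theta_b}}{2}. \tag{S10}$$

For $w_b>0$, equality holds exactly if $\partial_b\varrho$ is an eigenvector of $\mathsf D_b$, that is, if the energy relaxes with a single rate.

Since $\mathcal W=\oint(\lambda-\bar\lambda_b)\,dE_b$, every loop in $\mathcal C$ has $\mathcal W/\mathcal L\le\max_bk_b$. If several rates contribute at every $b$, the square of this maximum is strictly smaller than (17). For the ellipse itself,

$$\frac{\mathcal W}{\mathcal L}=\frac{\int db\,\sqrt{g_b}\,k_b}{\int db\,\sqrt{g_b}}<\max_bk_b, \tag{S11}$$

because $w_b$ vanishes at the ends of the range. This inequality is strict even for a single rate.

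### B. Single-Qubit Engine

At $\varepsilon=0$, the populations relax with the single rate $2\Gamma\lambda\coth(b/2)$, and the variance of $H_0$ is $1/[4\cosh^2(b/2)]$. Therefore $\Theta_b=\Gamma b/\sinh b$, and (S10) is an equality.

The line $\lambda=bT$ meets the control circle where $(1+b^2)T^2-3(1+b)T+17/4=0$. This gives

$$w_b^2=\frac{2b^2(9b-4b^2-4)}{(1+b^2)^2}.$$

Equations (17) and (S11) now yield (18).

For $\varepsilon\to0^+$, the length $\mathcal L$ tends to $\mathcal L_d$, so the slope given by (13) tends to $(\mathcal W/\mathcal L_d)^2$. If the circle is shrunk around its center, $g_b$ and $\Theta_b$ become constant across it and the graph of $k_b$ becomes a half ellipse. The average in (S11) then tends to $\pi/4$ times the maximum. The ratio of the slopes at $\varepsilon=0$ and $\varepsilon\to0^+$ thus tends to $16/\pi^2$.
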